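\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\renewcommand{\thetable}{\Roman{table}}
\begin{document}

\begin{titlepage}
\hbox to \hsize{\hfil December, 2026}
\vfill
\begin{center}
{\large\bf On nonperturbative contributions in $\bar\alpha_s(q^2)$ to all
orders of perturbation theory in an analytic approach to QCD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm
\begin{abstract}
The power corrections $c_n(\Lambda^2/q^2)^n$ in the analytic running coupling
of QCD, known so far to 5-loop order, are obtained for any number of loops and
the loop series is summed. The series for $c_n$ is shown to converge if $n$ is
smaller, and to diverge if $n$ is larger, than the convergence radius of the
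Borel transform of the $\beta$-function. If all the $\beta$-function
coefficients have the sign of the first one, then all $c_n$ are negative and
each coefficient beyond the second increases $|c_n|$, so that total
compensation of the 1-loop contribution is impossible. For the 5-loop
$\overline{\rm MS}$ $\beta$-function and $n_f=3,4,5,6$ the sum gives
$c_1=-0.685$, $-0.693$, $-0.696$, $-0.675$. The standard $\ell$-loop
approximations to the analytic coupling are proved to converge to the exact one
geometrically and uniformly for all $q^2\ge0$. This convergence and the bound
$0.60<-c_1<0.77$ hold for unknown higher coefficients of any sign that obey a
stated growth condition.
\end{abstract}
\vskip 1cm
PACS number(s): 12.38.Aw, 12.38.Cy, 12.38.Lg
\vfill
\end{titlepage}

The perturbative running coupling of QCD has singularities at spacelike momenta
which causality forbids. In the analytic approach~\cite{SS,SSrev} one keeps
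only its discontinuity on the timelike axis and restores the coupling by the
K\"all\'en--Lehmann integral. For $a=(b_0/4\pi)\bar\alpha_s$,
$b_0=11-\frac23n_f$, as a function of $x=q^2/\Lambda^2$, where $q^2$ is the
Euclidean momentum squared, this gives at one loop
\be
a^{(1)}_{an}(x)=\frac1{\ln x}+\frac1{1-x}.
\label{1}
\ee
At higher orders the analytic coupling is again the sum of the perturbative
input and a nonperturbative part,
\be
a_{an}(x)=a^{pt}(x)+a^{npt}_{an}(x),\qquad
a^{npt}_{an}(x)=\sum_{n=1}^\infty\frac{c_n}{x^n}.
\label{2}
\ee

For the standard input, the expansion in inverse logarithms,
Alekseev~\cite{A3} calculated $c_n$ to three loops. He found that the 1-loop
value $c_1=-1$ is partly compensated, and suggested without proof that the
compensation does not become total at high orders. The 4-loop terms were
obtained in Refs.~\cite{A4} and the 5-loop terms by Kotikov and
Zemlyakov~\cite{KZ}. From the smallness of the known corrections it was
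concluded in Refs.~\cite{KZ,ZCK} that, for the analytic coupling, this
expansion is applicable at all $q^2$. A recursive construction of the
perturbative input and its partial resummation are given in Ref.~\cite{IKT}.
Whether the loop series converges is not decided in these papers.
Magradze~\cite{M} found uniform convergence in the analytic approach for a
different series, the expansion of the 3- and 4-loop couplings in powers of the
exact 2-loop one. Grunberg~\cite{G} studied the power corrections by means of
the Laplace transform in $\ln q^2$ (the scheme invariant Borel
transform~\cite{BYZ}), and this transform is used below.

In this paper we find $c_n$ at an arbitrary loop order, Eq.~(\ref{14}), and sum
the loop series, Eq.~(\ref{17}), with a sharp criterion for its convergence. We
then settle the question of compensation under explicit conditions on the
$\beta$-function, Eqs.~(\ref{20}) and~(\ref{22}). Finally, we prove that the
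loop expansion of the analytic coupling itself converges uniformly on the whole
Euclidean semiaxis, Eq.~(\ref{28}). The number of flavors $n_f$ is kept fixed.

With $z=\ln x$ the renormalization group equation reads
\be
\frac{da}{dz}=-a^2B(a),\qquad B(u)=1+\sum_{k=1}^\infty B_ku^k,\qquad
B_1\equiv b=\frac{102-\frac{38}3n_f}{b_0^2}.
\label{3}
\ee
The real coefficients $B_k$, $k\ge2$, depend on the scheme. Their known
$\overline{\rm MS}$ values~\cite{beta} are listed in Table~I. For the moment
$B$ may be a formal series. Let us introduce
\be
N(u)=\sum_{k=0}^\infty N_ku^k,\quad N_k=B_{k+2}-bB_{k+1},\qquad
\psi(u)=\int\limits_0^u\frac{N(v)}{B(v)}\,dv=\sum_{k=1}^\infty\psi_ku^k.
\label{4}
\ee
Since $(1-bu)B=1+u^2N$, the integral of Eq.~(\ref{3}) with the conventional
definition of $\Lambda$ is
\be
z=\frac1a+b\ln a+\psi(a).
\label{5}
\ee
To count loops we replace $B_k$ by $\epsilon^kB_k$. Then $y=1/a$ satisfies
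\be
y=z+\epsilon h(y),\qquad h(y)=b\ln y-\psi(\epsilon/y),
\label{6}
\ee
and the Lagrange inversion formula gives, as a formal series in $\epsilon$,
\be
\frac1y=\frac1z-\sum_{j=1}^\infty\frac{\epsilon^j}{j!}
\frac{d^{j-1}}{dz^{j-1}}\frac{h^j(z)}{z^2}
=\sum_{m=0}^\infty\epsilon^m\phi_m(z),\qquad
\phi_m(z)=\frac{P_m(\ln z)}{z^{m+1}}.
\label{7}
\ee
Here $P_m$ are polynomials, $P_0=1$, $P_1(v)=-bv$,
$P_2(v)=b^2(v^2-v)+\psi_1$, and the $z$-plane is cut along the negative
semiaxis. The standard $\ell$-loop input is $\phi_0+\dots+\phi_{\ell-1}$. We
denote the corresponding analytic coupling and coefficients by
$a^{(\ell)}_{an}$ and $c^{(\ell)}_n$.

Let the input be $a^{pt}(x)=\Phi(\ln x)$, with
$\Phi(z^*)=\Phi(z)^*$. By definition,
\be
a_{an}(x)=\frac1\pi\int\limits_0^\infty
\frac{d\sigma}{x+\sigma}\,\Im\Phi(\ln\sigma-i\pi)
=\frac1{2\pi i}\int\limits_{\partial S}f(z)\Phi(z)\,dz,\qquad
f(z)=\frac1{1-xe^{-z}}.
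\label{8}
\ee
Here $\partial S$ is the counterclockwise boundary of the strip $|\Im z|<\pi$,
and the integrals along its two sides are taken together. The function $f$ has
poles with unit residues at $z_k=\ln x+2\pi ik$, $k\in{\mathbb Z}$, and is
bounded away from them. Suppose that $\Phi$ is regular, with
$\Phi(z)-1/z=O(|z|^{-3/2})$, both for $|\Im z|\ge\pi$ and for $\Re z\ge X$.
Every $\ell$-loop input has these properties, with any $X>0$.

We evaluate Eq.~(\ref{8}) in two ways. Closing the contours for $\Phi-1/z$
outside the strip, we obtain for all $x>0$
\be
a_{an}(x)=a^{(1)}_{an}(x)-2\Re\sum_{k=1}^\infty
\left[\Phi(z_k)-\frac1{z_k}\right].
\label{9}
\ee
For integer powers of $1/z$ this is the classical partial fraction expansion of
the polylogarithms which occur in Ref.~\cite{BMS}. On the other hand, for
$\ln x>X$ the part $\Re z>X$ of the strip contributes the residue
$\Phi(\ln x)$. What remains is the integral along the counterclockwise boundary
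$C$ of the half-strip $|\Im z|<\pi$, $\Re z<X$; this is the separation made in
Ref.~\cite{A3}. On $C$ we have $f=-\sum_{n\ge1}e^{nz}x^{-n}$. Hence
Eq.~(\ref{2}) holds with
\be
c_n=-\tilde\Phi(n),\qquad
\tilde\Phi(t)=\frac1{2\pi i}\int\limits_Ce^{tz}\Phi(z)\,dz,\quad t>0.
\label{10}
\ee

Let us apply the transformation~(\ref{10}) to Eq.~(\ref{7}). Each order in
$\epsilon$ contains finitely many terms. Integration by parts turns $d/dz$ into
$-t$, after which the sum over $j$ is an exponential:
\be
\sum_{m=0}^\infty\epsilon^m\tilde\phi_m(t)
=\frac1{2\pi it}\int\limits_C\frac{dz}{z^2}\,e^{tz-\epsilon th(z)}
=\frac1{2\pi it}\int\limits_Cdz\,e^{tz}z^{-2-b\tau}e^{\tau\psi(\epsilon/z)},
\qquad\tau=\epsilon t.
\label{11}
\ee
Define polynomials $E_k(\tau)$ by $e^{\tau\psi(u)}=\sum_kE_k(\tau)u^k$. Since
$B\psi'=N$, they obey the recurrence
\be
E_0=1,\qquad
kE_k=\sum_{j=1}^k\left[\tau N_{j-1}-(k-j)B_j\right]E_{k-j}.
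\label{12}
\ee
By Hankel's formula the transform of $z^{-\nu}$ is $t^{\nu-1}/\Gamma(\nu)$, and
this may be differentiated with respect to $\nu$. Therefore series~(\ref{11})
equals $t^{b\tau}G(\tau)$, where
\be
G(\tau)=\sum_{k=0}^\infty\frac{E_k(\tau)\,\tau^k}{\Gamma(b\tau+k+2)}
=\sum_{m=0}^\infty g_m\tau^m.
\label{13}
\ee
Collecting the powers of $\epsilon$, we have for any number of loops
\be
c^{(\ell)}_n=\sum_{m=0}^{\ell-1}\Delta_m(n),\qquad
\Delta_m(n)=-\tilde\phi_m(n)=-n^m\sum_{j=0}^mg_{m-j}\frac{(b\ln n)^j}{j!}.
\label{14}
\ee
Thus the single function $G$ determines all the loop corrections to all the
coefficients.

For comparison with the known results, put $\lambda=\ln n+\gamma-1$, where
$\gamma$ is the Euler constant, and
\be
\frac{n^s}{\Gamma(2+s)}=\exp\Big[\lambda s-\sum_{j=2}^\infty
\frac{\zeta(j)-1}j(-s)^j\Big]=\sum_{j=0}^\infty\omega_js^j.
\label{15}
\ee
Then $\Delta_m(n)=-n^m\sum_jb^j\omega_jd_{m-j}$, where $d_m$ are the Taylor
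coefficients of $\Gamma(2+b\tau)G(\tau)$. The first of them are $d_0=1$,
$d_1=0$,
\be
d_2=\frac{\psi_1}2,\qquad d_3=\frac{\psi_2}6-\frac{b\psi_1}4,\qquad
d_4=\frac{\psi_3}{24}+\frac{\psi_1^2}{12}-\frac{5b\psi_2}{36}
+\frac{b^2\psi_1}8,
\label{16}
\ee
with $\psi_1=N_0$, $2\psi_2=N_1-bN_0$, $3\psi_3=N_2-bN_1-N_0^2$. In particular,
$$
c_n^{(3)}=-1-bn\lambda
-\frac{n^2}2\Big[b^2\Big(\lambda^2+1-\frac{\pi^2}6\Big)+\psi_1\Big],
$$
which is the result of Ref.~\cite{A3}, where $\psi_1$ is denoted by
$\kappa b^2$. The terms $m=3$ and $m=4$ reproduce the 4-loop~\cite{A4} and
5-loop~\cite{KZ} corrections.

Let us turn to the summation over loops. Denote by $t_0\in[0,\infty]$ the
convergence radius of the Borel transform $\sum_kB_kt^k/k!$. It is proved in
Appendix that the Taylor series of $G$ has exactly the radius $t_0$, and that
the first series in Eq.~(\ref{13}) converges to $G$ for $|\tau|<t_0$. The
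factor $n^{b\tau}$ is entire and has no zeros, so it does not change the
radius. Consequently, \emph{the loop series $\sum_m\Delta_m(n)$ diverges if
$n>t_0$, and converges absolutely if $n<t_0$ to}
\be
c_n=-\sum_{k=0}^\infty E_k(n)\,\frac{n^{bn+k}}{\Gamma(bn+k+2)}.
\label{17}
\ee
If $B$ is a polynomial, or has a nonzero convergence radius, then $t_0=\infty$
and Eq.~(\ref{17}) holds for every $n$.

We write $c_n^{[\ell]}$ for the sum~(\ref{17}) in which $B$ is cut after
$B_{\ell-1}$. It should not be confused with the partial sum $c_n^{(\ell)}$.
For $B=1+bu$ we have $E_k=\binom{-b\tau}kb^k$. With $s=b\tau>0$, Euler's beta
integral then gives
$$
G=\frac1{\Gamma(s)}\int\limits_0^1dv\,v^{s-1}(1-v)e^{-sv}
=\frac{e^{-s}}{\Gamma(1+s)}.
$$
Both sides are entire in $s$, so for any $b$
\be
c_n^{[2]}=-\frac{(n/e)^{bn}}{\Gamma(1+bn)}.
\label{18}
\ee
Up to the normalization of $\Lambda$, this is the known 2-loop Borel
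transform~\cite{G} at integer points.

Now we consider the compensation of the 1-loop term. Let $B$ be a polynomial
with $B_k\ge0$, and put $p(t)=t^{bt}G(t)=\sum_m\tilde\phi_m(t)$, so that
$c_n=-p(n)$. By Eq.~(\ref{14}) this series converges absolutely and uniformly
on bounded intervals. Hence $p$ is continuous for $t\ge0$, and $p(0)=1$.
Series~(\ref{7}) satisfies the renormalization group equation order by order,
and $\phi_m$ is the Laplace transform of $\tilde\phi_m$. Passing from products
to convolutions, $(p*p)(t)=\int_0^tp(s)p(t-s)\,ds$, and summing over the orders
we obtain
\be
t\,p(t)=(p*p)(t)+\sum_{k\ge1}B_k\,p^{*(k+2)}(t).
\label{19}
\ee
At the first positive zero of $p$ the left-hand side would vanish while the
right-hand side would be positive. Therefore $p(t)>0$ for all $t$.

Take another polynomial $\hat B\ne B$ with the same $b$ and with
$\hat B_k\ge B_k$ for all $k$. Let $j\ge2$ be the first index at which they
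differ. Eqs.~(\ref{4}), (\ref{13}) give
$$
\hat G(t)-G(t)=\frac{\hat B_j-B_j}{(j-1)\,j!}\,t^j+O(t^{j+1}),
$$
so that $\hat p>p$ for small $t>0$. Suppose that $t_1>0$ is the first point
where $\hat p=p$. On $(0,t_1)$ we have $\hat p>p>0$, and subtraction of the two
equations~(\ref{19}) gives $0\ge(\hat p*\hat p-p*p)(t_1)>0$. This is
impossible, so $\hat p>p$ for all $t>0$.

For an infinite series $B$ and $n<t_0$ one has $c_n^{[\ell]}\to c_n$ as
$\ell\to\infty$ (see Appendix). We conclude that \emph{if all $B_k\ge0$, then
for every $n<t_0$}
\be
c_n\le\dots\le c_n^{[4]}\le c_n^{[3]}\le c_n^{[2]}
=-\frac{(n/e)^{bn}}{\Gamma(1+bn)}<0.
\label{20}
\ee
None of the power terms can be compensated totally in such a scheme. All the
known $\overline{\rm MS}$ coefficients are positive for $n_f=3,4,5$. For these
$n_f$ the decrease of $|c_1|$ from two to three loops noticed in Ref.~\cite{A3}
is a property of the partial sums only. After summation the 3-loop coefficient
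of the $\beta$-function acts in the opposite direction.

For the leading term the condition on the signs can be replaced by a condition
on the growth. We take the $\overline{\rm MS}$ values of $b,B_2,B_3,B_4$ for
$n_f=3,4,5,6$ and consider two cases:
\be
\mbox{(I)}\quad B_k=0\ \ \mbox{for}\ k\ge5;\qquad\qquad
\mbox{(II)}\quad|B_k|\le(3/2)^k\ \ \mbox{for}\ k\ge5.
\label{21}
\ee
The four known coefficients also satisfy the inequality in (II). In both cases
$t_0=\infty$. The remainder of series~(\ref{17}) at $n=1$ is estimated in
Appendix. In case (I) the terms with $k\ge6$ contribute less than $0.0011$, and
the terms with $k\le5$ give the last column of Table~II. In case (II) the terms
with $k\ge4$ contribute less than $0.065$. The terms with $k\le3$ involve only
the known coefficients, and their contribution to $-c_1$ lies between $0.673$
and $0.696$. Hence \emph{for all higher coefficients allowed by} (II)
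\be
0.60<-c_1<0.77.
\label{22}
\ee

Some condition on the $\beta$-function is indispensable here. For
$1/B=1-bu+\xi^2u^2$, $\xi>0$, we have $\psi=-\xi^2u$, and Eq.~(\ref{17}) gives
$c_1=-\xi^{-b-1}J_{b+1}(2\xi)$, which vanishes at the zeros of the Bessel
function. Also, all the coefficients~(\ref{18}) vanish at $b=-1$, the known
boundary of the region where the 2-loop coupling is causal~\cite{GGK}.

Let us now study the loop expansion of the analytic coupling as a whole. The
convergence of each $c_n^{(\ell)}$ is not sufficient for this, since
series~(\ref{2}) is useless at $x<1$. The spectral density involves the input
on the lines $\Im z=\pm\pi$, but Eq.~(\ref{9}) involves it only at
$|\Im z|\ge2\pi$, where it can be controlled. Suppose that $b\ge0$ and that
there are numbers $0<R<\pi$ and $M$ such that $\psi$ is regular in the disk
$|u|\le1/R$, satisfies $|\psi|\le M$ there, and
\be
(2.2\,b+M)^2+b^2<R^2,\qquad R-b+M<\pi.
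\label{23}
\ee
It is checked in Appendix that one can take $M=1/2$, with $R=5/2$ in case (I)
and $R=3$ in case (II). Put $\theta=R/\pi<1$ and
$$
\Omega=\{z:|\Im z|\ge2\pi\}\cup\{z:\Re z\ge0,\ |z|\ge2\pi\}.
$$
Since $\varphi\sin\varphi<1.82$ for $0\le\varphi\le\pi$, we have
$|\arg z|\le1.82\,|z|/2\pi$ in $\Omega$. Since $(\ln v)/v$ decreases for
$v\ge\pi$, we also have $0<\ln(|z|/2)\le(\ln\pi)|z|/2\pi$. Therefore
\be
|\ln(z/2)|\le2.2\,\frac{|z|}{2\pi},\qquad z\in\Omega.
\label{24}
\ee

We apply Rouch\'e's theorem to Eq.~(\ref{6}), as is done for the Lambert
function~\cite{dB}. Let $z\in\Omega$ and $|\epsilon|\le1/\theta$, and consider
the half-plane $\Pi_z=\{y:\Re(y/z)\ge1/2\}$ with $\ln y=\ln z+\ln(y/z)$. In it
$|y|\ge\pi$, so that $|\epsilon/y|\le1/R$ and $h$ is regular. Its boundary is
the line $y=\frac z2(1+is)$, $s$ real, on which
$|y-z|=\frac12|z|\sqrt{1+s^2}$. Using $|\ln(1+is)|\le|s|$, Eq.~(\ref{24}), the
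Cauchy--Schwarz inequality and the first condition~(\ref{23}), we find on this
line
\be
|h(y)|\le\frac{|z|}{2\pi}\left(2.2\,b+M+b|s|\right)
<\frac{|z|}{2\pi}R\sqrt{1+s^2}=\theta\,|y-z|.
\label{25}
\ee
The inequality $|h(y)|<\theta|y-z|$ also holds at large $|y|$, because $h$
grows logarithmically. Hence Eq.~(\ref{6}) has exactly one root
$y(z,\epsilon)$ in $\Pi_z$. This root is simple, so it is regular in both
variables, and the Taylor series of $1/y$ in $\epsilon$ is~(\ref{7}).

The half-plane $\Pi_z$ is convex and $|y|\ge\pi$ in it, so
$|\ln(y/z)|\le|y-z|/\pi$. Eq.~(\ref{6}) then gives
$$
|y-z|\le\frac{b|\ln z|+M}{\theta\,(1-b/R)}.
$$
Moreover, $|1/y-1/z|\le2|y-z|/|z|^2$. Cauchy's inequality on the circle
$|\epsilon|=1/\theta$ yields
\be
|\phi_m(z)|\le\frac{2\,(b|\ln z|+M)}{(1-b/R)\,|z|^2}\,\theta^{\,m-1},
\qquad m\ge1,\quad z\in\Omega.
\label{26}
\ee
Thus the expansion in inverse logarithms converges in $\Omega$ to
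$\Phi(z)=1/y(z,1)$. For real $z$ this is the exact asymptotically free solution
of Eq.~(\ref{3}). By the second condition~(\ref{23}), $\Phi$ continues
regularly to $|\Im z|\ge\pi$, with $\Phi-1/z=O(|z|^{-2}\ln|z|)$ there (see
Appendix). So Eq.~(\ref{8}) defines the exact analytic coupling $a_{an}$, and
Eqs.~(\ref{9}), (\ref{10}) apply to it with $X=2\pi$.

We subtract Eq.~(\ref{9}) for the $\ell$-loop input from the same equation for
the exact one:
\be
a_{an}(x)-a^{(\ell)}_{an}(x)=-2\Re\sum_{k=1}^\infty\sum_{m=\ell}^\infty
\phi_m(z_k).
\label{27}
\ee
For any $x>0$ the points $z_k$ belong to $\Omega$, with $|z_k|\ge2\pi k$ and
$|\ln z_k|\le\ln|z_k|+\pi$. The function $(\ln v+\pi)/v^2$ decreases for
$v\ge1$, and $\sum_k(\ln2\pi k+\pi)/(\pi k)^2<0.93$. Inserting
Eq.~(\ref{26}), we finally find that \emph{under conditions~(\ref{23}), for all
$x>0$ and $\ell\ge1$,}
\be
\left|a_{an}(x)-a^{(\ell)}_{an}(x)\right|\le
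\frac{0.93\,b+M/6}{1-b/R}\;\frac{\theta^{\,\ell-1}}{1-\theta}.
\label{28}
\ee
The sum in Eq.~(\ref{9}) tends to zero as $x\to0$, so the bound extends to
$x=0$, where all the couplings equal unity. In case (I) the right-hand side is
less than $6\cdot(0.8)^{\ell-1}$. In case (II) the convergence is geometric
with ratio $3/\pi$.

For the exact solution the contour in Eq.~(\ref{10}) can be moved to the
boundary of the half-strip $|\Im z|<2\pi$, $\Re z<2\pi$. This boundary lies in
$\Omega$, and Eq.~(\ref{26}) justifies termwise integration along it.
Therefore, under conditions~(\ref{23}), the sums~(\ref{17}) are precisely the
coefficients of the power corrections in the exact analytic coupling.

At every finite order, series~(\ref{2}) converges for all $x>1$, as is seen
from Eq.~(\ref{14}). This property is lost after summation. Take case (I) with
$n_f=3,4,5$. By Eq.~(\ref{5}) the exact solution is regular on the real axis
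for $x>x_*$ and tends to infinity as $x\to x_*$, where
\be
\ln x_*=-b\ln b+\int\limits_0^\infty\frac{du}{u^2}
\left[\frac1{1+bu}-\frac1{B(u)}\right]>0.
\label{29}
\ee
The function $a_{an}$ is regular for all $x>0$, so $x_*$ is the largest
positive singular point of $a^{npt}_{an}$. All $c_n$ are negative by
Eq.~(\ref{20}). By Pringsheim's theorem, a power series with coefficients of
one sign is singular at the positive point of its circle of convergence. Hence
$\limsup|c_n|^{1/n}=x_*$, and the summed series~(\ref{2}) diverges for
$1<x<x_*$. At $n_f=3$ the 4-loop value is $\ln x_*=1.145$~\cite{M}, and
$B_4>0$ increases it, so that $x_*>3.1$.

Table~II shows that the partial sums $c_1^{(\ell)}$ oscillate with $\ell$ for
all $n_f$ considered. Their limit for the 5-loop $\beta$-function is almost
independent of $n_f$, and about $30\%$ of the 1-loop term is compensated. By
Eq.~(\ref{22}), higher coefficients obeying (II) cannot bring the compensation
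above $40\%$.

Three limitations should be noted. The true $\overline{\rm MS}$
$\beta$-function is unknown beyond five loops, so for it the positivity of all
$B_k$ and condition (II) are assumptions. The bound~(\ref{28}) establishes
convergence, but it is too crude to estimate the error at $\ell\le5$. The
convergence of the spectral density itself, and of the coupling in the timelike
region, is not proved here.

\begin{center}
{\large\bf Appendix}
\end{center}

We begin with the convergence radius of $G$. For a formal series
$F=\sum F_ku^k$ and $t>0$ put $\|F\|=\sum|F_k|t^k/k!$. Such norms are standard
for Gevrey series~\cite{MS}. We say that $F$ is of class $T$ if $\|F\|$ is
finite for all $t<T$. Differentiation, integration, and multiplication or
division by $u$ preserve the class. Since $j!\,k!\le(j+k)!$, we have
$\|FH\|\le\|F\|\,\|H\|$. If $F_0=0$, then
$$
\|F^j\|\le\|u^j\|\,\|F/u\|^j=\frac{(t\|F/u\|)^j}{j!},
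$$
so substitution of $F$ into any convergent power series preserves the class as
well. From $\psi'=N/B$ and $1/B=1-bu-u^2\psi'$ it follows that $\psi$ is of
class $T$ if and only if $B$ is, that is, if and only if $T\le t_0$.

Let $|\tau|\le t'<t<t_0$. Then $|E_k(\tau)|\le k!\,t^{-k}e^{t'\|\psi\|}$, and
by Stirling's formula
$|1/\Gamma(b\tau+k+2)|\le{\rm const}\cdot(k+1)^{|b|t'}/k!$. Hence the first
series in Eq.~(\ref{13}) converges uniformly, and $G$ is regular for
$|\tau|<t_0$.

The same estimate shows that $c_n^{[\ell]}\to c_n$ for $n<t_0$. Indeed, put
$\bar B=1+\sum|B_k|u^k$ and $\bar N=\sum(|B_{k+2}|+|bB_{k+1}|)u^k$. For every
truncation of $B$, the series $\psi'$ is majorized termwise by
$\bar N/(2-\bar B)$, which is of class $t_0$. Each $E_k$ is independent of
$\ell$ for $\ell\ge k+2$, so dominated convergence applies to Eq.~(\ref{17}).

Conversely, suppose that $\sum g_m\tau^m$ converges for $|\tau|<T$. For $t<T$
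we then have $|g_m|\le Kt^{-m}$ with some $K$. The Laplace transform of
$\tilde\phi_m$ at $z=1$ is
$$
P_m(0)=\sum_{j=0}^mg_{m-j}\,\frac{b^j}{j!}\,\Gamma^{(j)}(m+1).
$$
For $m>r=|b|t+1$, Cauchy's inequality gives
$|\Gamma^{(j)}(m+1)|/j!\le\Gamma(m+1+r)/r^j$, whence
$|P_m(0)|\le Kr\,t^{-m}\Gamma(m+1+r)$. So the series
$A(u)=\sum P_m(0)u^{m+1}=u+O(u^3)$ is of class $T$. Eq.~(\ref{6}) at $z=1$,
$\epsilon=u$ reads
$$
\psi(A(u))=F(u),\qquad F=w+b\ln\frac uA,\qquad w=\frac1u-\frac1A,
$$
and both $w$ and $F$ are of class $T$. We solve the relation $1/u=1/A+w(u)$ for
$1/u$ by the Lagrange formula. With $D=-u^2d/du$ this gives
$$
\psi=F+\sum_{j=1}^\infty\frac1{j!}\,D^{j-1}\!\left(w^jDF\right).
$$
Since $\|DH\|\le t\|H\|$ for any $H$, we obtain
$\|\psi\|\le\|F\|\,e^{t\|w\|}<\infty$. Therefore $T\le t_0$, and the radius is
exactly $t_0$.

Next we continue the exact solution to $\Im z\ge\pi$ under
conditions~(\ref{23}). Consider $Z(y)=y-b\ln y+\psi(1/y)$ in the region
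$U=\{y:|y|\ge R,\ \Im y\ge0\}$. On the real parts of the boundary,
$\Im Z=-b\arg y\le0$. On the semicircle $y=Re^{i\varphi}$,
$$
\Im Z\le R\sin\varphi-b\varphi+M\le R-b+M.
$$
The last step is obvious for $\varphi\ge1$. For $\varphi\le1$ the function
$R\sin\varphi-b\varphi$ increases, because the first condition~(\ref{23})
implies $R\cos1>b$.

Thus, for $0\le s\le1$, the functions $(1-s)y+sZ(y)$ have imaginary parts at
most $\max(R,R-b+M)<\pi$ on the boundary of $U$, and they behave as $y$ at
infinity. By the argument principle the number of points of $U$ at which they
take a value $z$ with $\Im z>\max(R,R-b+M)$ does not depend on $s$, and hence
equals one. The root of $Z(y)=z$ is therefore regular in $z$. From
$|Z(y)-y|\le b|\ln y|+M$ we get $y=z+O(\ln|z|)$. For $z=iv$, $v\ge2\pi$, the
half-plane $\Pi_z$ lies in $U$, so this root coincides with $y(z,1)$ and is its
analytic continuation. The region $\Im z\le-\pi$ is treated by reflection.

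It remains to check the numerical inequalities. For $n_f=3,4,5,6$, Table~I
gives
$$
0.53\le b\le0.8,\quad|B_2|\le0.89,\quad|B_3|\le1.85,\quad|B_4|\le2.21,
$$
$$
|N_0|\le0.38,\quad|N_1|\le1.15,\quad|N_2|\le0.76.
$$
In case (I), $|N_3|\le1.75$ and $N_k=0$ for $k\ge4$. In case (II),
$|N_k|\le2.3\,(3/2)^{k+1}$ for $k\ge3$.

Put $\mu(r)=\sum|N_k|r^k$. We have $\psi'=(1-bu)N/(1+u^2N)$. If
$r^2\mu(r)<1$, then $\psi$ is regular for $|u|\le r$, and there
$$
|\psi(u)|\le\frac{1+br}{1-r^2\mu(r)}\int\limits_0^r\mu(v)\,dv.
$$
In case (I) with $r=2/5$ we have $\mu<1.08$, the integral is less than $0.272$,
and $|\psi|<0.44$. In case (II) with $r=1/3$ we have $\mu<1.72$, the integral
is less than $0.262$, and $|\psi|<0.42$. So $M=1/2$ is admissible.
Conditions~(\ref{23}) hold because $(2.2\,b+M)^2+b^2<5.75<R^2$ and
$R-b+M\le2.97$.

Finally, let $E_k=E_k(1)$. In case (I), $\sum|B_j|2^{-j}<1$ and
$\sum|N_{j-1}|2^{-j}<1$. The bound $|E_k|\le0.19\cdot2^k$ holds for
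$1\le k\le4$ by Table~I. For $k\ge5$ it follows by induction, since
Eq.~(\ref{12}) gives $k|E_k|\le0.19\cdot2^k\,[1+(k-1)]$. Hence
$$
\sum_{k=6}^\infty\frac{|E_k|}{\Gamma(b+k+2)}\le
\frac{0.19\cdot2^6}{\Gamma(8.53)\,(1-2/8.53)}<0.0011.
$$
In case (II), $\sum|B_j|3^{-j}<0.53$ and $\sum|N_{j-1}|3^{-j}<0.58$. The bound
$|E_k|\le0.13\cdot3^k$ holds for $1\le k\le3$, where $E_k$ are the same as in
Table~I. For $k\ge4$ the term $j=k$ of Eq.~(\ref{12}) is at most
$2.3\,(3/2)^k<1.11\cdot0.13\cdot3^k$, and by induction
$$
k|E_k|\le0.13\cdot3^k\,[0.58+0.53(k-1)+1.11]<0.13\cdot3^k\,k.
$$
Hence
$$
\sum_{k=4}^\infty\frac{|E_k|}{\Gamma(b+k+2)}\le
\frac{0.13\cdot3^4}{\Gamma(6.53)\,(1-3/6.53)}<0.065.
$$

\begin{table}[p]
\caption{The $\overline{\rm MS}$ coefficients of Eq.~(\ref{3}), and the values
$E_k=E_k(1)$ given by recurrence~(\ref{12}) in case (I).}
\begin{center}
\small
\begin{tabular}{c rrrr rrrrr}\hline\hline
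$n_f$&$b$&$B_2$&$B_3$&$B_4$&$E_1$&$E_2$&$E_3$&$E_4$&$E_5$\\ \hline
3&0.7901&0.8832&1.8428&2.2080&0.2589&0.5037&0.0514&$-0.6121$&$-0.1604$\\
4&0.7392&0.7022&1.6662&1.4510&0.1558&0.5281&$-0.1366$&$-0.2880$&$-0.2199$\\
5&0.6578&0.4015&1.3969&0.5841&$-0.0313$&0.5772&$-0.3784$&0.1548&$-0.4321$\\
6&0.5306&$-0.0948$&1.0297&0.0162&$-0.3763$&0.7106&$-0.6646$&0.6971&$-0.8959$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[p]
\caption{The leading coefficient $c_1$. The partial sums $c_1^{(\ell)}$ follow
from Eq.~(\ref{14}); for $\ell\le4$ they are those of Refs.~\cite{A3,A4}. The
last two columns are the complete sums for the 2-loop and 5-loop
$\beta$-functions. The error of the last column, including rounding, is below
$0.002$.}
\begin{center}
\begin{tabular}{c cccc cc}\hline\hline
$n_f$&$c_1^{(2)}$&$c_1^{(3)}$&$c_1^{(4)}$&$c_1^{(5)}$&$c_1^{[2]}$&$c_1^{[5]}$
\\ \hline
3&$-0.666$&$-0.650$&$-0.728$&$-0.662$&$-0.489$&$-0.685$\\
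4&$-0.687$&$-0.638$&$-0.748$&$-0.664$&$-0.521$&$-0.693$\\
5&$-0.722$&$-0.605$&$-0.765$&$-0.665$&$-0.575$&$-0.696$\\
6&$-0.776$&$-0.522$&$-0.749$&$-0.659$&$-0.663$&$-0.675$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
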